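\documentclass[10pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\ppart}{(\!(t)\!)}
\newcommand{\Vect}{\mathsf{Vect}}
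\newcommand{\DGCat}{\mathsf{DGCat}}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\oblv}{\mathsf{oblv}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Fun}{\on{Fun}}
\newcommand{\Res}{\on{Res}}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\id}{\on{id}}
\newcommand{\ex}{\mathit{exp}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Mirabolic loop group actions and Whittaker invariants via Mackey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P \subset GL_n$ be the mirabolic subgroup and $\cC$ a DG category with a strong action of $P\ppart$. Beraldo proved that the renormalized averaging functor $\Theta$, from the Whittaker coinvariants of $\cC$ to its Whittaker invariants, is an equivalence. He also identified both categories with the twisted invariants of $\cC$ for a pro-unipotent group scheme $\bH_k$.

We give a short proof of these results. A computation with one elementary matrix shows that no element of $P\ppart$ outside $\bH_k$ intertwines the character of $\bH_k$. This determines one convolution of $\fD$-modules, and the theorem follows formally. The proof uses no Fourier transform, no induction on $n$ and no $!$-averaging.
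\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A categorical representation of a loop group has two Whittaker models: a subcategory, defined by a limit, and a quotient, defined by a colimit. Motivated by the local geometric Langlands program, Gaitsgory conjectured that the two agree. Beraldo \cite{Ber} proved this for $GL_n$, in a stronger form that requires only an action of the mirabolic subgroup. The purpose of this paper is to give a simpler proof of Beraldo's theorem.

\sssec{}

The ground field $\kk$ is algebraically closed of characteristic zero, and $\cO = \kk[[t]]$. Categories are cocomplete DG categories over $\kk$ and functors preserve colimits; they form the $\infty$-category $\DGCat$. All group actions on categories are strong.

Let $P \subset GL_n$ be the group of invertible matrices with last row $(0,\dots,0,1)$, and $N \subset P$ the group of upper unitriangular matrices. Write $\bP = P\ppart$ and $\bN = N\ppart$. The function
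$$
\chi : \bP \to \GG_a, \qquad \chi(g) = \Res \sum_{i=1}^{n-1} g_{i,i+1},
$$
restricts to the Whittaker character of $\bN$. For a category $\cC$ acted on by $\bP$, we have the invariants $\cC^{\bN,\chi}$, the coinvariants $\cC_{\bN,\chi}$ and a functor $\Theta$ between them. The definitions are recalled in Sect.~\ref{sec:unip}.

\ssec{Overview of the results}

Here is the statement to be proved.

\begin{thm}[Beraldo] \label{thm:intro}
The functor $\Theta : \cC_{\bN,\chi} \to \cC^{\bN,\chi}$ is an equivalence for every category $\cC$ with an action of $\bP$.
\end{thm}

We also prove Beraldo's refinement, which identifies both sides with $\cC^{\bH_k,\chi}$ for each $k \geq 1$; see Theorem~\ref{thm:main}. The pro-unipotent groups $\bH_k \subset \bP$ approximate $\bN$ as $k$ grows, and $\chi$ is a character on each of them.

\sssec{}

The idea is visible for $n=2$, where
$$
\bH_k = \begin{pmatrix} 1+t^k\cO & t^{-k}\cO \\ 0 & 1 \end{pmatrix}.
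$$
Say that $g \in \bP$ \emph{intertwines} $(\bH_k,\chi)$ if $\chi(h) = \chi(g^{-1}hg)$ whenever $h$ and $g^{-1}hg$ both lie in $\bH_k$. For
$$
g = \begin{pmatrix} a & b \\ 0 & 1\end{pmatrix}, \quad
h = \begin{pmatrix} u & v \\ 0 & 1\end{pmatrix}, \quad \text{we have} \quad
g^{-1}hg = \begin{pmatrix} u & a^{-1}(v+(u-1)b) \\ 0 & 1\end{pmatrix}.
$$
Suppose that $g$ intertwines. Taking $u=1$ forces $a \in 1+t^k\cO$, and then taking $v=0$ forces $b \in t^{-k}\cO$. Thus $g \in \bH_k$.

\sssec{}

The proof for general $n$ has three steps.

\begin{itemize}
\item Only the elements of $\bH_k$ intertwine $(\bH_k,\chi)$. This is Lemma~\ref{lem:intertwining}.

\item Let $e$ be the kernel of $(\bH_k,\chi)$-averaging. By the first step, the operation $M \mapsto e \star M \star e$ discards the part of $M$ lying outside $\bH_k$. This is Proposition~\ref{prop:mackey}.

\item Taking for $M$ the kernel of $\Theta$ shows that the averaging functor $\Phi : \cC^{\bN,\chi} \to \cC^{\bH_k,\chi}$ has a right inverse. Taking for $M$ the kernels of $(\bH_\ell,\chi)$-averaging shows that $\Phi$ is fully faithful. The statement about coinvariants then follows from the Yoneda lemma.
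\end{itemize}

\ssec{Relation to earlier work}

\sssec{}

The groups $\bH_k$ and all the assertions of Theorem~\ref{thm:main} are due to Beraldo; the case $n=2$ goes back to Gaitsgory. The proof in \cite[Sects.~5--7]{Ber} is an induction on $n$. It rests on the Fourier--Deligne transform for Tate vector spaces and on a theory of categories over quotients of pro-schemes.

Raskin \cite[Theorem 2.1.1]{Ras} proved Gaitsgory's conjecture for categories acted on by $G\ppart$, with $G$ any reductive group. He uses compact approximations to $N\ppart$, modeled on those of Rodier \cite{Rod}. His main step, \cite[Theorem 2.7.1]{Ras}, uses the geometry of the affine Grassmannian to show that $!$-averaging between two approximations exists and agrees with $*$-averaging up to a shift. Yang \cite[Theorem 5.6]{Yan} extends this comparison to a finer family of subgroups of Moy--Prasad type. Gaitsgory \cite{Gai} gives a global proof of the conjecture, which also relies on Raskin's averaging results.

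\sssec{}

Several of our ingredients are borrowed. Computing a convolution by discarding the elements that do not intertwine is classical Mackey theory. Its use for compact approximations to the Whittaker model is due to Rodier, and to Raskin in the categorical setting. Passing to the limit over the approximations is also an idea of \cite{Ras}. Moreover, Raskin observes in \cite[Sect.~2]{Ras} that Beraldo's Fourier methods give our Corollary~\ref{cor:levels}, and that this statement implies the $GL_n$ case of his own theorem. Finally, phenomena close to Lemma~\ref{lem:intertwining} are familiar for $p$-adic groups: compare the support, inside the mirabolic subgroup, of the Whittaker functions of \cite{PS}.

\sssec{}

Our contribution is to show that, for the mirabolic group, the Mackey computation suffices by itself. It applies to the pair $\bH_k, \bH_\ell$ \emph{in either order}, so the two $*$-averaging functors are mutually inverse up to a shift. This removes the main step of each earlier proof: the Fourier theory of \cite{Ber}, and the comparison of $!$- and $*$-averaging used in \cite{Ras}, \cite{Yan} and \cite{Gai}. The same computation identifies the resulting equivalence with $\Theta$.

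The argument is specific to the mirabolic group, and does not reprove Raskin's theorem for other reductive groups.

\ssec{Contents}

Sect.~\ref{sec:unip} recalls the definitions and proves the standard facts about averaging that we need. Sect.~\ref{sec:mirabolic} contains the proof of the theorem. From \cite{Ber} we take only the definitions. Apart from the usual formalism of $\fD$-modules and DG categories, the one result we quote is that the derived category of a Noetherian ring is generated by its residue fields.

\section{Actions by pro-unipotent groups and by $N\ppart$} \label{sec:unip}

Nothing in this section is new. Its contents make sense over any field of characteristic zero and are compatible with extension of scalars.

\ssec{The main definitions}

We follow the conventions of \cite[Sects.~3--4]{Ber}.

\sssec{}

If $Z = \lim Z^r$ is a limit of schemes of finite type along smooth affine surjections, then $\fD^*(Z)$ is the limit of the categories $\fD(Z^r)$ along $*$-pushforward. For an ind-scheme built from such schemes by finitely presented closed embeddings, one takes the colimit along $*$-pushforward. The functor $\fD^*$ is covariant and takes products to tensor products.

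Hence, for a group $A$ of this kind, $\fD^*(A)$ is monoidal under convolution $\star$, with unit $\delta_1$. An action of $A$ on $\cC$ is a $\fD^*(A)$-module structure. For $A \subset \bP$, we use the same symbol for an object of $\fD^*(A)$ and for its pushforward to $\bP$.

\sssec{}

Let $\ex \in \fD(\GG_a)$ be the exponential $\fD$-module, normalized so that its $!$-pullback along addition is $\ex \boxtimes \ex$. Given a character $\alpha : A \to \GG_a$, let $\Vect_\alpha$ denote the category $\Vect$ on which $M \in \fD^*(A)$ acts by tensoring with
$$
\langle M, \alpha \rangle := \Gamma_{\mathrm{dR}}\big(\GG_a, \, \alpha_* M \overset{!}{\otimes} \ex\big).
$$
The twisted invariants and coinvariants are
$$
\cC^{A,\alpha} = \Hom_{\fD^*(A)}(\Vect, \cC \otimes \Vect_{-\alpha}), \qquad
\cC_{A,\alpha} = \Vect \underset{\fD^*(A)}{\otimes} (\cC \otimes \Vect_{-\alpha}).
$$
They come with functors $\oblv : \cC^{A,\alpha} \to \cC$ and $\pr : \cC \to \cC_{A,\alpha}$. We omit $\alpha$ when it is zero.

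\sssec{}

We shall check the vanishing of a functor on field-valued points.

\begin{lem} \label{lem:points}
Let $V$ be a smooth variety and $T : \fD(V) \to \cE$ a functor. Suppose that, for every field extension $\FF/\kk$ and every $v \in V(\FF)$, the extension of scalars of $T$ to $\FF$ kills $\delta_v \in \fD(V_\FF)$. Then $T \simeq 0$.
\end{lem}

\begin{proof}
The derived category of a Noetherian ring is generated, under colimits and shifts, by the residue fields of its prime ideals \cite[Theorem 2.8]{Nee}. Using a finite affine \v{C}ech cover, we deduce that the objects $v_*\FF$ generate $\QCoh(V)$. The induction functor $\QCoh(V) \to \fD(V)$ has a conservative right adjoint, so their images generate $\fD(V)$. The image of $v_*\FF$ is $\delta_v$ with scalars restricted to $\kk$, and $T$ kills this object.
\end{proof}

\ssec{Averaging functors}

\sssec{}

Let $A$ be a pro-unipotent group. By a \emph{congruence subgroup} we mean the kernel $U$ of a quotient $\pi : A \to A/U$ of finite type. The functor $\pi_*$ has a left adjoint $\pi^* : \fD(A/U) \to \fD^*(A)$, given by ordinary $*$-pullback to each larger quotient of finite type. For a character $\alpha$, choose $U \subset \ker\alpha$ and set
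$$
e_{A,\alpha} := \pi^*\big( (-\alpha)^! \ex \, [-2\dim A/U] \big).
$$
This does not depend on $U$. For $\alpha = 0$, it is the constant sheaf of $A$.

\begin{lem} \label{lem:av}
Let $A$ be a pro-unipotent group with a character $\alpha$.
\begin{itemize}
\item[(a)] For a closed subgroup $S \subset A$ with a character $\beta$,
$$
e_{S,\beta} \star e_{A,\alpha} \simeq e_{A,\alpha} \star e_{S,\beta} \simeq
\begin{cases} e_{A,\alpha} & \text{if } \beta = \alpha|_S, \\ 0 & \text{otherwise.} \end{cases}
$$
\item[(b)] If $A$ acts on $\cC$, then $\oblv : \cC^{A,\alpha} \to \cC$ is fully faithful, with right adjoint $\Av_*^{A,\alpha} = e_{A,\alpha} \star -$.
\end{itemize}
\end{lem}

\begin{proof}
The change of variables $(a,b) \mapsto (a,ab)$ on $A \times A$, and its mirror image, give
$$
M \star e_{A,\alpha} \simeq \langle M, \alpha \rangle \otimes e_{A,\alpha} \simeq e_{A,\alpha} \star M
\qquad \text{for } M \in \fD^*(A).
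$$
For $M = e_{S,\beta}$, the complex $\langle M,\alpha\rangle$ is the de Rham cohomology of a unipotent quotient of $S$, with coefficients in the exponential of $\alpha - \beta$. This quotient is an affine space on which $\alpha-\beta$ is a linear function. So the complex is $\kk$ if the function vanishes, and zero otherwise. This proves (a).

For (b), we may assume $\alpha=0$ after twisting $\cC$. Let $p : A \to \mathrm{pt}$. By the same change of variables, $p^* : \Vect \rightleftarrows \fD^*(A) : p_*$ is an adjunction of $\fD^*(A)$-modules. Its unit is an isomorphism, because affine spaces are contractible. Now apply $\Hom_{\fD^*(A)}(-,\cC)$.
\end{proof}

We henceforth regard $\cC^{A,\alpha}$ as a full subcategory of $\cC$, closed under colimits and shifts.

\sssec{} \label{sssec:gysin}

Let $B$ be a pro-unipotent group with a character $\alpha$. Let $A \subset B$ be a closed subgroup such that $A \cap \ker\alpha$ contains a congruence subgroup $U$ of $B$. Denote by $\iota : A/U \hookrightarrow B/U$ the closed embedding and by $\jmath : V \hookrightarrow B/U$ its open complement. Put $L = (-\alpha)^!\ex\,[-2\dim A/U] \in \fD(B/U)$. Applying $\pi^*$ to the triangle $\iota_*\iota^! L \to L \to \jmath_*\jmath^! L$ and using smooth base change, we obtain a triangle
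\begin{equation} \label{eqn:gysin}
e_{A,\alpha} \longrightarrow e_{B,\alpha}[2\dim B/A] \longrightarrow \pi^*\jmath_*\jmath^! L.
\end{equation}
Its first arrow is the \emph{Gysin map}. It is independent of $U$, and Gysin maps compose.

\ssec{The Whittaker categories}

Let $\cC$ be acted on by $\bP$. For a pro-unipotent subgroup $A \subset \bP$ on which $\chi$ is a character, we abbreviate $e_A := e_{A,\chi}$.

\sssec{}

Put $\gamma = \on{diag}(t^{n-1}, \dots, t, 1) \in \bP$. The map $x \mapsto \gamma^{-\ell} x \gamma^{\ell}$ multiplies the entry $x_{ij}$ by $t^{(i-j)\ell}$. Hence the groups $\bN_\ell := \gamma^{-\ell} N(\cO) \gamma^{\ell}$ increase with $\ell$ and exhaust $\bN$. Since $\fD^*(\bN)$ is the colimit of the monoidal categories $\fD^*(\bN_\ell)$, we have
$$
\cC^{\bN,\chi} = \bigcap_\ell \cC^{\bN_\ell,\chi} \subset \cC.
$$

\sssec{} \label{sssec:fun}

For any category $\cE$, the group $\bP$ acts on $\Fun(\cC,\cE)$ by $(M \star \phi)(c) = \phi(\on{inv}_* M \star c)$, where $\on{inv}$ is the inversion map. As $\on{inv}_* e_{A,-\chi} \simeq e_A$, the functor $\Av_*^{A,-\chi}$ sends $\phi$ to $\phi(e_A \star -)$. By the universal property of the relative tensor product, precomposition with $\pr$ is an equivalence
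\begin{equation} \label{eqn:fun}
\Fun(\cC_{\bN,\chi}, \cE) \xrightarrow{\ \simeq\ } \Fun(\cC,\cE)^{\bN,-\chi}.
\end{equation}

\sssec{}

Fix $k \geq 1$ and form the colimit along the Gysin maps
$$
w := \colim_{\ell \geq k} \ e_{\bN_\ell}[2\dim \bN_\ell/\bN_k] \in \fD^*(\bN).
$$
By Lemma~\ref{lem:av}, $w$ is $(\bN_\ell,\chi)$-invariant on both sides, for every $\ell$. Thus $w \star -$ takes values in $\cC^{\bN,\chi}$ and, by \eqref{eqn:fun}, factors through $\pr$. The \emph{renormalized averaging functor} is defined by
$$
\Theta : \cC_{\bN,\chi} \to \cC^{\bN,\chi}, \qquad \Theta \circ \pr \simeq w \star -.
$$
This is the functor of \cite[Sect.~7.1]{Ber}, for the dimension theory with $\dim \bN_k = 0$. Any other dimension theory changes $\Theta$ by a shift.

\section{Actions by the mirabolic loop group} \label{sec:mirabolic}

\ssec{Statement of the main theorem}

\sssec{}

For $k \geq 1$, let $\fh_k$ be the space of $n \times n$ matrices over $\cO$ that have zero last row and are strictly upper triangular modulo $t^k$. Then $1+\fh_k$ is the preimage of $N(\cO/t^k)$ in $P(\cO)$, which is a pro-unipotent group. Beraldo's group is
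$$
\bH_k := \gamma^{-k} (1+\fh_k) \gamma^{k}.
$$
For $x \in \fh_k$ we have
\begin{equation} \label{eqn:psi}
\chi\big(\gamma^{-k}(1+x)\gamma^k\big) = \psi(x), \qquad \text{where } \ \psi(x) := \Res \Big( t^{-k} \sum_{i=1}^{n-1} x_{i,i+1} \Big).
\end{equation}
This function comes from a character of $N(\cO/t^k)$, so $\chi$ is a character of $\bH_k$.

\medskip

The following statement contains Theorem~\ref{thm:intro}. It combines Theorems 7.1.1 and 7.1.2 and Proposition 7.1.3 of \cite{Ber}.

\begin{thm} \label{thm:main}
Let $\cC$ be a category with an action of $\bP$, and let $k \geq 1$. Put $\Psi = \pr \circ \oblv$ and $\Phi = \Av_*^{\bH_k,\chi} \circ \oblv$. Then the three functors
$$
\cC^{\bH_k,\chi} \xrightarrow{\ \Psi\ } \cC_{\bN,\chi} \xrightarrow{\ \Theta\ } \cC^{\bN,\chi} \xrightarrow{\ \Phi\ } \cC^{\bH_k,\chi}
$$
are equivalences, and their composition is isomorphic to the identity.
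\end{thm}

All the arguments below apply equally to $-\chi$ in place of $\chi$.

\ssec{Some combinatorics of the mirabolic group}

\sssec{}

Let $\bK_k \subset \bH_k$ be the subgroup of lower triangular matrices. It consists of the lower triangular $1+x \in \bP$ with $x_{ij} \in t^{(i-j+1)k}\cO$ for $i \geq j$. So the groups $\bK_k$ decrease with $k$, their elements are congruent to $1$ modulo $t^k$, and $\chi$ vanishes on them. Note also that $\bH_k \cap \bN = \bN_k$.

The leading principal minors of an element of $1+\fh_k$ are units. By Gaussian elimination, such an element is uniquely the product of a lower triangular matrix and an element of $N(\cO)$. Hence multiplication $\bK_k \times \bN_k \to \bH_k$ is an isomorphism of schemes, and $e_{\bH_k} \simeq e_{\bK_k} \star e_{\bN_k}$. In particular,
\begin{equation} \label{eqn:LU}
\Av_*^{\bH_k,\chi} \simeq \Av_*^{\bK_k} \quad \text{as functors } \cC^{\bN_k,\chi} \to \cC.
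\end{equation}

\sssec{}

The next lemma is the only place where the shape of $P$ matters.

\begin{lem} \label{lem:intertwining}
Let $\FF/\kk$ be a field extension and $g \in \bP(\FF) \smallsetminus \bH_k(\FF)$. Then there is $h \in \bH_k(\FF)$ such that $g^{-1}hg \in \bH_k(\FF)$ and $\chi(g^{-1}hg) \neq \chi(h)$.
\end{lem}

\begin{proof}
We work over $\FF$. After conjugating by $\gamma^k$, we may replace $\bH_k$ by $1+\fh_k$ and $\chi$ by $1+x \mapsto \psi(x)$, as in \eqref{eqn:psi}. Write $g = 1+x$, where $x$ has zero last row and $x \notin \fh_k$. It is enough to find a matrix $z$ with
$$
z, \ xz, \ zx \in \fh_k \qquad \text{and} \qquad \psi(xz - zx) \neq 0.
$$
Indeed, $h = 1+gz = 1+z+xz$ then has $g^{-1}hg = 1+zg = 1+z+zx$.

If $x$ has entries in $\cO$, put $s=0$. Otherwise, choose $s$ so that the least valuation of an entry of $t^s x$ is $k-1$; in this case $s \geq k$. In both cases $y := t^s x$ has entries in $\cO$ and is nonzero modulo $t^k$. Let $m$ be the least value of $b-a$ for which $y_{ab} \not\equiv 0 \pmod{t^k}$. If $s = 0$, then $m \leq 0$, because $x \notin \fh_k$.

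Adjoin to $y$ a row of zeros, numbered $0$. The diagonal $b-a=m$ meets row $0$ if $m \geq 1$, and it meets row $n$ if $m \leq 0$. \emph{Both of these rows are zero.} So two consecutive entries of this diagonal differ modulo $t^k$. In other words, there are $1 \leq i \leq n-1$ and $1 \leq j \leq n$ with
$$
i-j+1 = m \qquad \text{and} \qquad q := y_{j-1,i} - y_{j,i+1} \not\equiv 0 \pmod{t^k}.
$$
Choose $\lambda \in \cO$ with $\Res(t^{-k}\lambda q) \neq 0$, and set $z = \lambda t^s E_{ij}$, where $E_{ij}$ is the matrix unit.

The matrices $z$, $xz = \lambda y E_{ij}$ and $zx = \lambda E_{ij} y$ have entries in $\cO$ and zero last row. We have $z \in \fh_k$, since either $s \geq k$ or $j-i = 1-m \geq 1$. Modulo $t^k$, the other two matrices are supported on the diagonals $b-a \geq m + (j-i) = 1$, so they lie in $\fh_k$ too. Finally, $\psi(xz-zx) = \Res(t^{-k}\lambda q) \neq 0$.
\end{proof}

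\ssec{A convolution formula}

From now on we write $e := e_{\bH_k}$.

\begin{prop} \label{prop:mackey}
Let $B$ be $\bH_\ell$ or $\bN_\ell$, for any $\ell \geq 1$, and let $A = B \cap \bH_k$. Then the Gysin map induces an isomorphism
$$
e \simeq e \star e_A \star e \xrightarrow{\ \simeq\ } e \star e_B \star e \, [2\dim B/A].
$$
\end{prop}

\begin{proof}
The first isomorphism is Lemma~\ref{lem:av}(a). For large $r$, the congruence subgroup
$$
U = \{ b \in B : \gamma^{\ell} b \gamma^{-\ell} \equiv 1 \bmod t^r \}
$$
lies in $A \cap \ker\chi$. Let $\jmath : V \hookrightarrow B/U$ be the complement of $A/U$, as in Sect.~\ref{sssec:gysin}. By the triangle \eqref{eqn:gysin}, it suffices to show that the functor
$$
T : \fD(V) \to \fD^*(\bP), \qquad M \mapsto e \star \pi^*\jmath_* M \star e,
$$
is zero. By Lemma~\ref{lem:points}, we may extend scalars to a field $\FF$ and check this on $\delta_v$, for $v \in V(\FF)$.

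The map $B \to B/U$ is a truncation of power series, so $v$ lifts to some $g \in B(\FF)$, and $g \notin \bH_k(\FF)$. The object $\pi^*\jmath_*\delta_v$ is the constant sheaf $\delta_g \star e_U$ of the coset $gU$. Since $e_U \star e \simeq e$, we get
$$
T(\delta_v) \simeq e \star \delta_g \star e \simeq e \star e' \star \delta_g,
$$
where $e' = e_{g\bH_k g^{-1},\,\chi'}$ and $\chi'(h) = \chi(g^{-1}hg)$. By Lemma~\ref{lem:intertwining}, the characters $\chi$ and $\chi'$ differ on $S = \bH_k \cap g\bH_k g^{-1}$. Two applications of Lemma~\ref{lem:av}(a) now give $e \star e' \simeq e \star e_{S,\chi} \star e' \simeq 0$.
\end{proof}

\begin{cor} \label{cor:levels}
For all $k,\ell \geq 1$, the functor $\Av_*^{\bH_k,\chi} : \cC^{\bH_\ell,\chi} \to \cC^{\bH_k,\chi}$ is an equivalence.
\end{cor}

\begin{proof}
Apply the proposition with $B = \bH_\ell$, and again with $k$ and $\ell$ exchanged. It shows that both compositions of this functor with $\Av_*^{\bH_\ell,\chi} : \cC^{\bH_k,\chi} \to \cC^{\bH_\ell,\chi}$ are shifts of the identity.
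\end{proof}

\ssec{Proof of the main theorem}

The rest of the argument is formal. We split it into three propositions.

\begin{prop} \label{prop:composition}
We have $\Phi \circ \Theta \circ \Psi \simeq \id$.
\end{prop}

\begin{proof}
The composition sends $c \in \cC^{\bH_k,\chi}$ to $e \star w \star c \simeq e \star w \star e \star c$, and
$$
e \star w \star e \simeq \colim_{\ell \geq k} \ e \star e_{\bN_\ell} \star e \, [2\dim \bN_\ell/\bN_k].
$$
By Proposition~\ref{prop:mackey} with $B = \bN_\ell$, the first term of this sequence is $e$, and it maps isomorphically to every other term. Hence $e \star w \star e \simeq e$, which acts as the identity on $\cC^{\bH_k,\chi}$.
\end{proof}

\begin{prop} \label{prop:Phi}
The functor $\Phi$ is an equivalence.
\end{prop}

\begin{proof}
It is essentially surjective by Proposition~\ref{prop:composition}. By \eqref{eqn:LU}, it remains to show that $\Av_*^{\bK_k}$ is fully faithful on $\cC^{\bN,\chi}$.

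Restriction of constant sheaves gives maps $e_{\bK_k} \to e_{\bK_{k+1}} \to \cdots \to \delta_1$ in $\fD^*(\bK_k)$, and these exhibit $\delta_1$ as the colimit. Indeed, this can be checked after pushforward to each quotient $\bK_k/U$ of finite type, where $e_{\bK_\ell} \to \delta_1$ becomes an isomorphism as soon as $\bK_\ell \subset U$. Thus, writing $c_\ell := \Av_*^{\bK_\ell}(c)$, we have $c \simeq \colim_{\ell \geq k} c_\ell$ for every $c \in \cC$.

Now let $c,c' \in \cC^{\bN,\chi}$ and $\ell \geq k$. As $\bK_\ell \subset \bK_k$, we have $\Av_*^{\bK_k}(c_\ell) \simeq c_k$, with counit the map $c_k \to c_\ell$; likewise for $c'$. Naturality of the counit gives a commutative square
$$
\begin{CD}
\Hom(c_\ell, c'_\ell) @>{\Av_*^{\bK_k}}>> \Hom(c_k, c'_k) \\
@V{\simeq}VV @VV{\simeq}V \\
\Hom(c_\ell, c') @>>> \Hom(c_k, c'),
\end{CD}
$$
whose vertical arrows are isomorphisms by adjunction. By \eqref{eqn:LU} for $\ell$, the objects $c_\ell$ and $c'_\ell$ lie in $\cC^{\bH_\ell,\chi}$. This subcategory is contained in $\cC^{\bN_k,\chi}$, so $\Av_*^{\bK_k}$ is fully faithful on it, by \eqref{eqn:LU} and Corollary~\ref{cor:levels}. Hence the top arrow is an isomorphism, and so is the bottom one. Passing to the limit, we find that the map
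$$
\Hom(c,c') \simeq \lim_{\ell \geq k} \Hom(c_\ell,c') \longrightarrow \Hom(c_k,c') \simeq \Hom(c_k,c'_k)
$$
is an isomorphism. This is the map induced by $\Av_*^{\bK_k}$.
\end{proof}

\begin{prop} \label{prop:Psi}
The functor $\Psi$ is an equivalence.
\end{prop}

\begin{proof}
Let $\cE$ be any category, and let $\bP$ act on $\cF = \Fun(\cC,\cE)$ as in Sect.~\ref{sssec:fun}. By \eqref{eqn:fun}, we have $\Fun(\cC_{\bN,\chi},\cE) \simeq \cF^{\bN,-\chi}$. By Lemma~\ref{lem:av}(b), the subcategory $\cF^{\bH_k,-\chi}$ consists of the functors of the form $\phi(e \star -)$. So precomposition with $\Av_*^{\bH_k,\chi}$ gives an equivalence $\Fun(\cC^{\bH_k,\chi},\cE) \simeq \cF^{\bH_k,-\chi}$, whose inverse is restriction.

Under these identifications, precomposition with $\Psi$ becomes
$$
\cF^{\bN,-\chi} \to \cF^{\bH_k,-\chi}, \qquad \phi \mapsto \phi(e \star -).
$$
This is the functor $\Phi$ for the category $\cF$ and the character $-\chi$, which is an equivalence by Proposition~\ref{prop:Phi}. Since $\cE$ is arbitrary, the Yoneda lemma in $\DGCat$ shows that $\Psi$ is an equivalence.
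\end{proof}

\sssec{}

The three propositions give $\Theta \simeq \Phi^{-1} \circ \Psi^{-1}$. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:intro}. \qed

\begin{rem}
By \eqref{eqn:LU}, the inverse of $\Theta$ is $c \mapsto \pr(\Av_*^{\bK_k} c)$. Restricting an action of $GL_n\ppart$ to $\bP$ gives Gaitsgory's conjecture for $GL_n$.
\end{rem}

\begin{thebibliography}{Rod}

\bibitem[Ber]{Ber} D.~Beraldo, \emph{Loop group actions on categories and Whittaker invariants}, Adv. Math. \textbf{322} (2017), 565--636. arXiv:1310.5127.

\bibitem[Gai]{Gai} D.~Gaitsgory, \emph{The local and global versions of the Whittaker category}, Pure Appl. Math. Q. \textbf{16} (2020). arXiv:1811.02468.

\bibitem[Nee]{Nee} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem[PS]{PS} V.~Pa\v{s}k\={u}nas and S.~Stevens, \emph{On the realization of maximal simple types and epsilon factors of pairs}, Amer. J. Math. \textbf{130} (2008). arXiv:math/0603051.

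\bibitem[Ras]{Ras} S.~Raskin, \emph{$\mathcal{W}$-algebras and Whittaker categories}, Selecta Math. (N.S.) \textbf{27} (2021). Numbering as in arXiv:1611.04937.

\bibitem[Rod]{Rod} F.~Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, in: Non-commutative harmonic analysis, Lecture Notes in Math. \textbf{466}, Springer, 1975, 151--171.

\bibitem[Yan]{Yan} D.~Yang, \emph{Categorical Moy--Prasad theory}. arXiv:2104.12917.

\end{thebibliography}

\end{document}
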